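# A short proof of Chen's dictatorship test theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that there is an adaptive $q$-query dictatorship test with perfect completeness and soundness $O(q^3)/2^q$. We give a self-contained proof that uses one telescoping sum, Parseval's identity and one application of Cauchy–Schwarz. The test is non-adaptive and has soundness $O(q^2)/2^q$. With a different query distribution, the same analysis gives soundness $(2+o(1))q/2^q$ non-adaptively and $(1+o(1))q/2^q$ adaptively.

## 1. Introduction

### The problem

We identify a function $f:\{\pm1\}^n\to\mathbb R$ with its multilinear polynomial $\sum_{T\subseteq[n]}\hat f(T)x^T$, where $x^T=\prod_{i\in T}x_i$. Under the uniform measure, Parseval's identity reads $\|f\|^2:=\mathbb E f^2=\sum_T\hat f(T)^2$. The low-degree influences of $f$ are

$$
\mathrm I_i^{\le w}(f)=\sum_{T\ni i,\ |T|\le w}\hat f(T)^2 .
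$$

Call $f_1,\dots,f_t$ **$(w,\tau)$-unrelated** if, for each $i\in[n]$, at most one index $a$ has $\mathrm I_i^{\le w}(f_a)\ge\tau$.

A *$t$-function dictatorship test* is a randomized algorithm with oracle access to $f_1,\dots,f_t:\{\pm1\}^n\to\{\pm1\}$.

- It has *completeness 1* if it always accepts when all the $f_a$ are the same dictator $x\mapsto x_i$.
- It has *soundness $s$* if for every $\varepsilon>0$ there are $w$ and $\tau>0$, independent of $n$, such that every $(w,\tau)$-unrelated family is accepted with probability less than $s+\varepsilon$.

This is the definition in [7], with soundness stated in contrapositive form.

### Previous results

Samorodnitsky and Trevisan [14] obtained soundness $(q+1)/2^q$ with $q=2^k-1$ queries, but with imperfect completeness. For completeness 1, the following results are known.

| Source | Soundness | Queries | Main tools |
|---|---|---|---|
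| Chen [7] | $O(q^3)/2^q$ | adaptive | Gowers inner products and two influence lemmas from [14] |
| Tamaki and Yoshida [15] | $(2q+3)/2^q$ | non-adaptive, $q=2^k-1\ge7$ | invariance-style analysis |
| Bhangale, Khot and Thiruvenkatachari [5] | $(2q+1)/2^q$ | non-adaptive, $q=2^k-1\ge7$ | invariance principle, hypercontractivity, several noise scales |

The precise form of Chen's theorem is that, for infinitely many $t$, there is an adaptive $t$-function test with $t+\log_2(t+1)$ queries, completeness 1 and soundness $(t+1)^2/2^t$.

### What is new

Our main contribution is a short proof, from first principles, of the following theorem.

**Theorem 1.** *Let $t\ge3$, and let $N$ be the least power of two greater than $t$. There is a non-adaptive $t$-function dictatorship test with $t$ queries, completeness 1 and soundness $N(t+1)/2^t$.*

This contains both forms of Chen's theorem:

- For $t=2^k-1$, the soundness is exactly his $(t+1)^2/2^t$, with fewer queries and no adaptivity.
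- For every $q\ge3$, taking $t=q$ gives soundness at most $2q(q+1)/2^q$. The amortized query complexity $q/\log_2(1/s)$ is therefore $1+O(\log q/q)$.

Section 2 is the entire proof. It uses none of the tools in the table.

Section 3 is not needed for Chen's theorem. It reuses the analysis to get better constants.

**Theorem 2.** *Let $q\ge3$ and let $p$ be a prime. The following tests exist, each with $q$ queries and completeness 1.*

*(a) If $p\ge q$: a non-adaptive $q$-function test with soundness $(p+q+2)/2^q$.*

*(b) If $q<p<2q$: an adaptive $(q+1)$-function test with soundness $(p+3)/2^q$.*

Bertrand's postulate supplies such a prime for every $q$, and the prime number theorem allows $p=(1+o(1))q$. Part (a) then matches the leading term of [5, 15], though it does not beat the numerator $2q+1$.

Part (b) gives soundness $(1+o(1))q/2^q$ for all $q$, and $(q+4)/2^q$ when $q+1$ is prime. To our knowledge this is new. In Chen's adaptive model it improves the bound of [5] by a factor tending to 2. The same leading term $q/2^q$ appears in the tests with imperfect completeness [1, 14] and in the recent approximation guarantee for Boolean Max $q$-CSP [3, 10].

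### The idea, and credit

Lemma 3 below is a correlation bound of the kind Mossel [11] proved using the invariance principle. Austrin and Mossel [1] applied such bounds to tests built from pairwise independent distributions. We claim novelty for the proof of the lemma, not for its qualitative statement.

Coordinate-by-coordinate arguments in which pairwise independence cancels the first- and second-order terms appear in [2]. They also appear, with Cauchy–Schwarz or Hölder bounds on the remaining terms, in work of O'Donnell and Wright [12], Wenner [16] and Chan [6]. To sum the errors over all coordinates, these arguments work with functions that have low degree or have been smoothed by independent noise. A test with perfect completeness cannot simply add such noise, so a separate argument is needed to introduce it.

We avoid that stage by telescoping along the martingale that reveals one coordinate at a time. The squared norms of its increments sum to at most 1 for *every* function bounded by 1, so nothing has to be smoothed or truncated. De, Mossel and Neeman [8] used martingale increments in a related way, together with hypercontractivity, to prove Majority is Stablest.

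Accepting strings near Hadamard codewords is an idea from [9, 15]. The random signs in our test are a standard form of folding [4]. The vectors in Section 3 are Paley's [13].

## 2. Proof of Theorem 1

### The test

Write $N=2^k$ and fix distinct nonzero vectors $v_1,\dots,v_t\in\mathbb F_2^k$. A random *template* $y\in\{-1,0,1\}^t$ is a Hadamard codeword with one position erased. That is, choose $u\in\mathbb F_2^k$ and $r\in[t]$ uniformly and independently, and put

$$
y_r=0,\qquad y_a=(-1)^{\langle u,v_a\rangle}\quad(a\ne r).
$$

Since $v_a\neq0$ and $v_a+v_b\ne0$ for $a\neq b$, we have, with $\eta=1/t$,

$$
\mathbb E\,y_a=0,\qquad \mathbb E\,y_ay_b=0\quad(a\ne b),\qquad \Pr[y_a=0]=\eta>0. \tag{1}
$$

A *filling* of a template replaces each zero by a sign. Let $P\subseteq\{\pm1\}^t$ be the set of all fillings of all templates. Each member of $P$ is within Hamming distance 1 of one of the $N$ codewords, so $|P|\le N(t+1)$.

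> **Test.**
> 1. Form a $t\times n$ matrix $Y$ whose columns are independent random templates. Replace its zeros by independent uniform signs to get a matrix $X$. Write $Y_a$ and $X_a$ for the $a$-th rows.
> 2. Choose independent uniform signs $\sigma_1,\dots,\sigma_t$. Query each function once to obtain $A_a=\sigma_af_a(\sigma_aX_a)$.
> 3. Accept if and only if $A=(A_1,\dots,A_t)\in P$.

**Completeness.** If every $f_a$ is the dictator $x_i$, then $A$ is the $i$-th column of $X$, which lies in $P$.

### Two facts

**(F1)** *The rows $X_a$ are uniform on $\{\pm1\}^n$ and pairwise independent.*

Indeed, (1) gives $\mathbb E X_{ai}=0$ and $\mathbb E X_{ai}X_{bi}=0$ for $a\ne b$. So any two entries of a column are independent uniform signs. Different columns are independent.

**(F2)** *Let $h$ be multilinear. Averaging $h(X_a)$ over the signs filled into row $a$ gives $h(Y_a)$, and*

$$
\mathbb E\,h(Y_a)^2=\sum_T(1-\eta)^{|T|}\,\hat h(T)^2 .
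$$

The first claim is multilinearity. The second holds because the entries of $Y_a$ are independent, with mean $0$ and second moment $1-\eta$.

### The correlation bound

**Lemma 3.** *Let $g_1,\dots,g_t:\{\pm1\}^n\to[0,1]$ be $(w,\tau)$-unrelated, and put $\delta=\sqrt{\tau+(1-\eta)^w}$. Then*

$$
\Big|\,\mathbb E\prod_{a}g_a(X_a)-\prod_a\mathbb E g_a\Big|\le t2^t\delta .
$$

*Proof.* For $0\le i\le n$, let $g_a^i$ be the average of $g_a$ over the coordinates after the $i$-th. Thus $g_a^0=\mathbb E g_a$ and $g_a^n=g_a$. For $i\ge1$, put

$$
d_a^i=g_a^i-g_a^{i-1}=\sum_{T:\ \max T=i}\hat g_a(T)\,x^T .
$$

On $\{\pm1\}^n$, both $g_a^i$ and $d_a^i$ are at most 1 in absolute value. By Parseval,

$$
\sum_{i=1}^n\|d_a^i\|^2\le\|g_a\|^2\le1. \tag{2}
$$

Expanding $\prod_ag_a^i=\prod_a(g_a^{i-1}+d_a^i)$ and telescoping over $i$ gives

$$
\mathbb E\prod_ag_a(X_a)-\prod_a\mathbb Eg_a=\sum_{i=1}^n\ \sum_{\emptyset\ne S\subseteq[t]}e(i,S),
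$$

where

$$
e(i,S)=\mathbb E\Big[\prod_{a\in S}d_a^i(X_a)\prod_{a\notin S}g_a^{i-1}(X_a)\Big].
$$

*Suppose $|S|\le2$.* The integrand is $\prod_{a\in S}X_{ai}$ times a function of the first $i-1$ columns. The first factor has mean zero and is independent of those columns, so $e(i,S)=0$.

*Suppose $|S|\ge3$.* Since the functions are unrelated, we can choose distinct $a,b,c\in S$ with $\mathrm I_i^{\le w}(g_a)<\tau$. Only the factor $d_a^i(X_a)$ depends on the signs filled into row $a$. By (F2), we may replace it by $d_a^i(Y_a)$ without changing $e(i,S)$. Splitting the sum in (F2) at degree $w$ gives

$$
\mathbb E\,d_a^i(Y_a)^2=\sum_{T:\ \max T=i}(1-\eta)^{|T|}\hat g_a(T)^2\le\tau+(1-\eta)^w=\delta^2 .
$$

Bound the factors with indices other than $a,b,c$ by 1. Cauchy–Schwarz and the independence of $X_b$ and $X_c$ then give

$$
|e(i,S)|\le\delta\,\sqrt{\mathbb E\big[d_b^i(X_b)^2\,d_c^i(X_c)^2\big]}
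=\delta\,\|d_b^i\|\,\|d_c^i\|
\le\delta\sum_{j=1}^t\|d_j^i\|^2 .
$$

By (2), the sum of this bound over $i$ is at most $t\delta$. There are at most $2^t$ sets $S$. ∎

### Soundness

Let $f_1,\dots,f_t$ be $(w,\tau)$-unrelated, and fix $z\in\{\pm1\}^t$. Put

$$
g_a(x)=\Pr_{\sigma=\pm1}\big[\sigma f_a(\sigma x)=z_a\big]=\frac12+\frac{z_a}{4}\big(f_a(x)-f_a(-x)\big).
$$

Then $g_a$ takes values in $[0,1]$ and has mean $1/2$. Also $|\hat g_a(T)|\le|\hat f_a(T)|$ for $T\ne\emptyset$, so the $g_a$ are $(w,\tau)$-unrelated. By Lemma 3,

$$
\Pr[A=z]=\mathbb E\prod_ag_a(X_a)\le2^{-t}+t2^t\delta .
$$

Hence, for every $Q\subseteq\{\pm1\}^t$,

$$
\Pr[A\in Q]\le\frac{|Q|}{2^t}+t4^t\sqrt{\tau+(1-\eta)^w}. \tag{3}
$$

The last term is less than $\varepsilon$ once $\tau$ is small and $w$ is large, independently of $n$. Taking $Q=P$ proves Theorem 1. ∎

## 3. Better constants: proof of Theorem 2

Apart from counting $|P|$, Section 2 used only property (1) of the templates. So for any template distribution satisfying (1), a test that accepts exactly when $A$ lies in a fixed set $Q\supseteq P$ has completeness 1 and soundness $|Q|/2^t$.

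### Paley templates

Let $3\le t\le p$, and regard $[t]$ as a subset of $\mathbb F_p$. Let $\chi$ be the quadratic character of $\mathbb F_p$, with $\chi(0)=0$. Then

$$
\sum_{r\in\mathbb F_p}\chi(a-r)=0,\qquad\sum_{r\in\mathbb F_p}\chi(a-r)\chi(b-r)=-1\quad(a\ne b). \tag{4}
$$

The first identity holds because half of the nonzero elements are squares. In the second, the term with $r\ne b$ equals $\chi\big(\frac{a-r}{b-r}\big)$, and this ratio takes every value except 1 exactly once.

For $r\in\mathbb F_p$, define $L_r\in\{-1,0,1\}^{\mathbb F_p}$ by $L_r(a)=\chi(a-r)$. We use $p+2$ templates:

- the restriction of each $L_r$ to $[t]$, with probability $\frac1{p+1}$ each;
- the two vectors $\pm(1,\dots,1)$, with probability $\frac1{2(p+1)}$ each.

By (4), $\mathbb Ey_a=0$ and $\mathbb Ey_ay_b=\frac{-1+1}{p+1}=0$ for $a\ne b$. So (1) holds with $\eta=\frac1{p+1}$.

The template from $L_r$ has a single zero if $r\in[t]$, at position $r$. No other template has a zero. Thus $|P|\le p+t+2$, and taking $t=q$ and $Q=P$ proves part (a).

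### Saving one query

For part (b), take $t=q+1\le p$. The idea is to avoid reading the erased position.

Choose $X$ and $\sigma_1,\dots,\sigma_t$ as before. They determine $A$, whose entries we now read one at a time. Call an unread position $r\in[t]$ *refuted* if $A_a\ne L_r(a)$ for some position $a$ already read.

> **Adaptive test.** Read $A_1$. While at least two positions are unread, read the smallest refuted position. Accept if and only if the $q$ values read agree with some member of $P$.

*A refuted position always exists.* Suppose that $\ell\ge1$ positions have been read, $m=t-\ell\ge2$ are unread, and none is refuted. Let $V\in\mathbb R^{\mathbb F_p}$ be the sum of the $L_r$ over the unread positions $r$. Then $V(a)=mA_a$ at each of the $\ell$ read positions.

In the standard inner product, $\langle L_r,L_r\rangle=p-1$, and (4) gives $\langle L_r,L_{r'}\rangle=-1$ for $r\ne r'$. Therefore

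$$
\ell m^2\le\langle V,V\rangle=m(p-1)-m(m-1)=m(p-m).
$$

Using $(m-2)(\ell-1)\ge0$, we get

$$
p\ge m(\ell+1)\ge2(m+\ell-1)=2q,
$$

which contradicts $p<2q$.

*Counting the accepted vectors.* The procedure is a fixed decision tree on $A\in\{\pm1\}^t$. Each leaf is reached by exactly two vectors, and a leaf accepts exactly when some member of $P$ reaches it.

If $A$ is a filling of the template from $L_r$ with $2\le r\le t$, then position $r$ is never refuted, so it is never read. The two fillings of that template therefore reach the same leaf. Each of the $p+2$ templates thus accounts for one accepting leaf, except the template from $L_1$, which accounts for two.

The accepted set $Q\supseteq P$ consequently has at most $2(p+3)$ elements. By (3), the test has soundness $2(p+3)/2^t=(p+3)/2^q$. ∎
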